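\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\core}{\mathfrak c}
\newcommand{\kbnd}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cor}[1]{\langle #1\rangle}

\begin{document}

\title[The recursion formula for $k$-Schur functions]
{A telescoping proof of the recursion formula for $k$-Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bravo and Lapointe showed that the $k$-Schur functions at $t=1$ are created, one
row at a time, by combinatorial analogs of the Bernstein operators. We give a
short proof of their theorem. When cores are written as words, the removal of
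vertical strips becomes a product of operators $1-yL_i$, and the $k$-Pieri rule
is expressed by the inverses of the same operators. The recursion follows by
cancelling adjacent factors.
\end{abstract}

\maketitle

\section{Introduction}

The $k$-Schur functions arose in work on Macdonald positivity \cite{LLM}. At
$t=1$, in the form given to them in \cite{LMtab}, they are a basis
$s_\lambda^{(k)}$ of $\Lambda^k=\Z[h_1,\dots,h_k]$, indexed by the partitions
with $\lambda_1\le k$, and they represent the Schubert classes in the homology of
the affine Grassmannian \cite{Lam}.

Let $\hat\lambda$ be the partition $\lambda$ with its first part deleted. The
Bernstein operators $B_r=\sum_{\ell\ge0}(-1)^\ell h_{r+\ell}\,e_\ell^\perp$
satisfy $B_{\lambda_1}s_{\hat\lambda}=s_\lambda$. Bravo and Lapointe \cite{BL}
replaced $e_\ell^\perp$ by an operator $e_{\ell,r}^\perp$ that removes certain
strips from $k+1$-cores, and proved that
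\begin{equation}\label{eqintro}
\sum_{\ell\ge0}(-1)^\ell\,h_{\lambda_1+\ell}\;e_{\ell,\lambda_1}^\perp\,
s_{\hat\lambda}^{(k)}=s_\lambda^{(k)}\,.
\end{equation}
Their proof expands every product and matches the unwanted terms by a
sign-reversing involution. Showing that the involution is well defined takes a
series of lemmas on ribbons, residues and extremal cells.

In this article we prove \eqref{eqintro} without an involution. We encode a core
by a word of length $k+1$, and let $L_i$ be an operator that moves the $i$th zero
of the word to the left. If the word has $N$ zeros, the operators
$e_{\ell,r}^\perp$ are generated by $(1-yL_N)\cdots(1-yL_1)$, while the $k$-Pieri
rule is a sum over $i$ of terms generated by
$(1-yL_i)^{-1}\cdots(1-yL_N)^{-1}$. The composite telescopes to
\begin{equation}\label{eqtele}
(1-yL_{i-1})\cdots(1-yL_1)\,,
\end{equation}
and the left side of \eqref{eqintro} only involves the coefficient of $y^{i-1}$
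in \eqref{eqtele}. Since $L_1=0$, this coefficient vanishes unless $i=1$, and the
term $i=1$ is $s_\lambda^{(k)}$. Apart from the standard dictionary between
partitions, cores and beads, the only result we quote is the $k$-Pieri rule, which
characterizes the $k$-Schur functions. No result of \cite{BL} is used, nor is the
description in \cite{LLMS} of Bruhat covers by ribbons.

Several ingredients have precedents. Dalal and Morse \cite{DM} rewrote the
$k$-Pieri rule in terms of Bruhat chains of horizontal ribbons. Our
Proposition~\ref{proppieri} is a statement of the same kind, but its chains are
sorted by rows, which is what makes the rule factor. Operators that remove a
Bruhat cover marked in a given row were introduced by Blasiak, Morse, Pun and
Summers \cite{BMPS1,BMPS2}, and the $L_i$ are versions of these that keep only
horizontal ribbons. The raising operator formula of \cite{BMPS1} also yields a
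recursion on the first row, although its translation into strips goes through the
straightening theory of Catalan functions developed there. The use of ordered
products of factors $(1-yL_i)^{\pm1}$ to generate strips is familiar from Fomin's
Schur operators \cite{F}, and the classical Bernstein operators have been studied
through codes and abaci in \cite{HJS,LW}.

\section{Definitions}

\subsection{Basic definitions}
Throughout, $k\ge1$ and $n=k+1$. We follow \cite{M} for partitions and symmetric
functions, except that rows are numbered from the bottom up. A skew diagram is a
\emph{horizontal strip} if no column contains two of its cells. Equivalently, its
connected components are \emph{horizontal ribbons}, that is, each lies in a single
row. The \emph{residue} of the cell $(i,j)$ is $j-i$ modulo $n$.

An \emph{$n$-core}, or simply a core, is a partition with no hook of length $n$. A
cell is \emph{$k$-bounded} if its hook-length is at most $k$. Counting the
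$k$-bounded cells in each row defines a bijection $\kbnd$ from cores to partitions
with parts at most $k$ \cite{LMcore}. Its inverse is denoted $\core$, and we put
$\deg\gamma=|\kbnd(\gamma)|$. Deleting the first row of a core $\gamma$ does not
affect the other hook-lengths, so $\hat\gamma=\core(\hat\lambda)$ when
$\gamma=\core(\lambda)$.

\subsection{Cores and words}
We recall the usual encoding of a partition $\gamma$ by beads \cite{JK}. Choose an
integer $\kappa$ and place \emph{beads} at the positions
$x_i=\gamma_i-i+\kappa$, for $i\ge1$. The other integers are \emph{gaps}. Changing
$\kappa$ translates the picture. The cells of $\gamma$ correspond to the pairs
$g<x$ with $g$ a gap and $x$ a bead: the $i$th largest bead gives row $i$, the
$j$th smallest gap gives column $j$, and the hook-length is $x-g$. Thus $\gamma$
is a core if and only if $x-n$ is a bead whenever $x$ is. If $\delta$ has beads
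$x_i'$, for the same $\kappa$, then
\begin{equation}\label{eqinterlace}
\gamma/\delta\text{ is a horizontal strip}\quad\iff\quad
x_i\ge x_i'>x_{i+1}\ \text{ for all }i\,.
\end{equation}

A \emph{word} is a sequence $v=v_1\cdots v_n$ of integers. We always extend it to
all positions $p\in\Z$ by the rule
\[
v_{p+n}=v_p+1\,,
\]
and we place a bead at $p$ when $v_p\le0$. This is a bijection between words and
bead sets of cores (compare \cite{GKS}). We write $\cor v$ for the core of $v$.
Translating the extended sequence does not change $\cor v$.

\begin{example}\label{exword}
Let $k=6$ and $v=0102120$. The beads are $7,3,1,0,-2$ and all $p\le-4$. Hence
$\cor v=(6,3,2,2,1)$ and $\kbnd\cor v=(4,3,2,2,1)$.
\end{example}

\subsection{Affine symmetric group}
The generator $\sigma_i$, $i\in\Z/n\Z$, of the affine symmetric group acts on a
core by adding all addable cells of residue $i$, or removing all removable cells
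of residue $i$; it fixes the core if there are neither. The \emph{transpositions}
are the conjugates of the generators. We write $\delta\lessdot\gamma$ if a
transposition takes $\gamma$ to $\delta$ and $\deg\delta=\deg\gamma-1$.

For $a\not\equiv b\pmod n$, let $\tau_{a,b}$ act on words by exchanging the
letters in positions $a+tn$ and $b+tn$, for every $t\in\Z$. Moving a bead from $p$
to $p+1$ adds a cell of residue $p+1-\kappa$. Therefore $\sigma_i$ acts as
$\tau_{p,p+1}$ with $p=i+\kappa-1$, and the transpositions act as the
$\tau_{a,b}$. These operations preserve $\kappa$. The next lemma is a form of the
familiar criterion for a Bruhat cover.

\begin{lemma}\label{lemswap}
Let $a<b<a+n$ and $v_a>v_b$. Then $\deg\cor{\tau_{a,b}v}\le\deg\cor v-1$, with
equality if and only if no $c$ with $a<c<b$ satisfies $v_b\le v_c\le v_a$.
\end{lemma}

\begin{proof}
Let $1\le p<q\le n$. The $k$-bounded cells whose gap and bead lie in the classes
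of $p$ and $q$ modulo $n$ are the pairs $(p-tn,\,q-tn)$ with $v_q\le t<v_p$, and
the pairs $(q-tn,\,p+n-tn)$ with $v_p<t<v_q$. Hence
\begin{equation}\label{eqdeg}
\deg\cor v=\sum_{1\le p<q\le n}|v_p-v_q|\;-\;\#\{1\le p<q\le n: v_p<v_q\}\,.
\end{equation}
After a translation we may assume that $1\le a<b\le n$. The exchange preserves the
sum in \eqref{eqdeg} and makes the pair $(a,b)$ increasing. For $c\ne a,b$, the
number of increasing pairs that $c$ forms with $a$ and $b$ goes up if $a<c<b$ and
$v_b\le v_c\le v_a$, and is unchanged otherwise.
\end{proof}

\subsection{$k$-Schur functions}
We use the $k$-Schur functions of \cite{LMtab}, as in \cite{BL}. For a proper
subset $A$ of $\Z/n\Z$, let $\sigma_A$ be the product of the commuting elements
$\sigma_b\sigma_{b-1}\cdots\sigma_a$ over the maximal cyclic intervals $[a,b]$ of
$A$.

\begin{proposition}[$k$-Pieri rule \cite{LMtab,LLMS}]\label{propkpieri}
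For a core $\delta$ and $1\le d\le k$,
\[
h_d\,s^{(k)}_{\kbnd(\delta)}=\sum_A s^{(k)}_{\kbnd(\sigma_A\delta)}\,,
\]
summed over the subsets $A\subset\Z/n\Z$ of size $d$ with
$\deg\sigma_A\delta=\deg\delta+d$.
\end{proposition}

For a word $v$ we abbreviate $S(v)=s^{(k)}_{\kbnd\cor v}$, and we extend $S$
linearly to formal sums of words.

\section{Bernstein operators}\label{secbern}

The following proof of the classical recursion (see \cite{M,Z}) is not needed
later, but it is the model for our argument. Let $Q_d\,s_\mu=s_{(d,\mu)}$ for
$\mu_1\le d$. A partition $\rho$ is obtained by adding a horizontal strip to $\nu$
exactly when $\rho_1\ge\nu_1$ and $\nu/\hat\rho$ is a horizontal strip. For
$d\ge\nu_1$, the Pieri rule can therefore be written
\begin{equation}\label{eqclassical}
h_d\,s_\nu=\sum_{j\ge0}Q_{d+j}\,h_j^\perp\,s_\nu\,.
\end{equation}
Since $\sum_{j+\ell=i}(-1)^\ell h_je_\ell=0$ for $i>0$, we get, for $r\ge\nu_1$,
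\[
B_r\,s_\nu=\sum_{j,\ell\ge0}(-1)^\ell\,Q_{r+j+\ell}\,h_j^\perp e_\ell^\perp\,s_\nu
=Q_r\,s_\nu\,.
\]
Proposition~\ref{proppieri} below takes the place of \eqref{eqclassical} for
$k$-Schur functions.

\section{The main formula}

For the rest of the article we fix a partition $\lambda$ with
$1\le\lambda_1\le k$, and set
\[
r=\lambda_1\,,\qquad N=n-r\,,\qquad\gamma=\core(\lambda)\,.
\]
Take the leftmost $k$-bounded cell in the first row of $\gamma$, and let $m$ be
the number of cells above it. In the terminology of \cite{BL}, $m$ is the length
of the main subpartition of $\hat\gamma$.

\begin{definition}[\cite{BL}]\label{defstrip}
A core $\delta$ is obtained from $\hat\gamma$ by \emph{removing a vertical
$(k,\ell)$-strip} if there is a chain of cores
$\hat\gamma=\omega^{(0)}\supset\omega^{(1)}\supset\dots\supset\omega^{(\ell)}=\delta$
in which
\begin{enumerate}
\item $\omega^{(j)}\lessdot\omega^{(j-1)}$ for $1\le j\le\ell$;
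\item each $\omega^{(j-1)}/\omega^{(j)}$ is a union of horizontal ribbons, the
lowest of them lying in one of the rows $1,\dots,m$;
\item these $\ell$ lowest ribbons lie in different rows.
\end{enumerate}
Let $e_{\ell,r}^\perp\,s^{(k)}_{\hat\lambda}$ be the sum of
$s^{(k)}_{\kbnd(\delta)}$ over all such $\delta$, each taken once. As
$\hat\lambda$ varies, this defines $e_{\ell,r}^\perp$, and with it
\[
B_r^{(k)}=\sum_{\ell\ge0}(-1)^\ell\,h_{r+\ell}\,e_{\ell,r}^\perp\,,
\]
on the span of the $s_\nu^{(k)}$ with $\nu_1\le r$.
\end{definition}

\begin{theorem}[Bravo--Lapointe]\label{thmmain}
We have $B^{(k)}_{\lambda_1}\,s^{(k)}_{\hat\lambda}=s^{(k)}_\lambda$.
Consequently $s_\lambda^{(k)}=B^{(k)}_{\lambda_1}B^{(k)}_{\lambda_2}\cdots
B^{(k)}_{\lambda_{\ell(\lambda)}}\cdot1$.
\end{theorem}

We first translate Definition~\ref{defstrip} into words. Let $W$ be the set of
words $v_1\cdots v_n$ with nonnegative letters, exactly $N$ of which are zero, and
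with $v_1=0$. For $v\in W$, we denote the positions of these zeros by
$1=z_1<\dots<z_N$, and put $z_0=0$. The positive beads of $v$ are $z_1,\dots,z_N$,
so $z_i$ is the bead of row $N+1-i$. In particular the $N$th largest bead is at
$1$, and different words of $W$ have different cores.

Place the beads of $\gamma$ so that the largest is at $n+1$. Then $1$ is a bead,
and the $r$ $k$-bounded cells of the first row correspond to the gaps in $[2,n]$.
Deleting the bead $n+1$ thus leaves the bead set of a word $w\in W$, and
\begin{equation}\label{eqw}
\hat\gamma=\cor{0\,w_2\cdots w_n}=\cor w\,,\qquad
\gamma=\cor{(-1)\,w_2\cdots w_n}\,.
\end{equation}
The leftmost $k$-bounded cell in the first row of $\gamma$ corresponds to the
first nonzero letter of $w$, and the $m$ cells above it to the zeros that follow
this letter. Hence $w$ begins with exactly $N-m$ zeros, and $N-m\ge1$.

\begin{definition}\label{defmove}
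Let $v\in W$ and $1\le i\le N$. An \emph{$i$-move} exchanges the zero at $z_i$
with a letter $v_a$ such that
\[
z_{i-1}<a<z_i\qquad\text{and}\qquad v_a<v_c\ \text{ for all }a<c<z_i\,.
\]
The result is again in $W$. Let $L_i$ be the linear operator on $\Z W$ that sends
$v$ to the sum of the words obtained from $v$ by one $i$-move.
\end{definition}

There are no $1$-moves, so $L_1=0$.

\begin{lemma}\label{lemcover}
Let $v\in W$ and $2\le i\le N$. The cores $\delta\lessdot\cor v$ for which
$\cor v/\delta$ is a horizontal strip with lowest row $N+1-i$ are the cores of the
words obtained from $v$ by one $i$-move.
\end{lemma}

\begin{proof}
A transposition that does not fix $v$ can be written $\tau_{a,b}$ with
$v_a>v_b=0$. Its effect on the beads is to take $b-tn$ to $a-tn$ for $0\le t<v_a$.
So $b$ is the largest bead lost and $a$ is the largest bead gained.

Suppose that it takes $\cor v$ to a core $\delta$ as in the statement. By
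\eqref{eqinterlace}, the beads above $z_i$ stay in place and the next bead of
$\delta$ lies strictly between $z_{i-1}$ and $z_i$. Thus $b=z_i$ and
$z_{i-1}<a<z_i$. The letters between $a$ and $b$ are positive, so by
Lemma~\ref{lemswap} they all exceed $v_a$. The exchange is an $i$-move.

Conversely, an $i$-move $\tau_{a,b}$, with $b=z_i$, lowers the degree by one, again
by Lemma~\ref{lemswap}. Each bead that it moves slides to the left over gaps only,
since $v_c-t>0$ for $a\le c<b$ and $t<v_a$. By \eqref{eqinterlace} it removes a
horizontal strip, and the lowest row of this strip is that of $z_i$.
\end{proof}

Let $y$ be an indeterminate, and write $[y^j]$ for the coefficient of $y^j$, which
is zero if $j<0$. Define operators $E_\ell$ and $H_i(y)$, for $1\le i\le N$, by
\begin{align*}
E(y)&=(1-yL_N)\cdots(1-yL_2)(1-yL_1)=\sum_{\ell\ge0}(-y)^\ell E_\ell\,,\\
H_i(y)&=(1-yL_i)^{-1}(1-yL_{i+1})^{-1}\cdots(1-yL_N)^{-1}\,.
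\end{align*}
Note that $E_\ell=0$ for $\ell\ge N$, because $L_1=0$.

\begin{proposition}\label{propstrip}
For all $\ell\ge0$, we have $e_{\ell,r}^\perp\,s^{(k)}_{\hat\lambda}=S(E_\ell\,w)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemcover}, the chains of Definition~\ref{defstrip} correspond to the
sequences of $\ell$ moves that start at $w$ and have distinct indices $i>N-m$. The
inequality is automatic, as the $N-m$ initial zeros of $w$ never have room to
move.

If a $j$-move is directly followed by an $i$-move with $i<j$, then the former
takes place to the right of $z_i$ and the latter weakly to its left. They can
therefore be made in the opposite order, with the same result. So we may require
the indices to increase, as is also observed in \cite{BL}. The words reached by
such sequences are the terms of
\[
E_\ell\,w=\sum_{i_1<\dots<i_\ell}L_{i_\ell}\cdots L_{i_1}w\,.
\]
No word, and hence no core, occurs twice in this sum: the final positions of the
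zeros tell which of them moved, and where to.
\end{proof}

For $v\in W$, let $P_i(v)=S(v')$, where $v'$ is $v$ with its $i$th zero replaced
by $-1$, and extend $P_i$ linearly to $\Z W$. This replacement creates a new
largest bead $z_i+n$, so $P_i$ attaches a new first row, like the operators $Q_d$
of Section~\ref{secbern}. By \eqref{eqw},
\begin{equation}\label{eqP1}
P_1(w)=s_\lambda^{(k)}\,.
\end{equation}
The following form of the $k$-Pieri rule is proved in the next section.

\begin{proposition}\label{proppieri}
For $v\in W$ and $0\le\ell<N$,
\[
h_{r+\ell}\,S(v)=\sum_{i=1}^N P_i\Bigl([y^{\,i-1-\ell}]\,H_i(y)\,v\Bigr)\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Propositions~\ref{propstrip} and~\ref{proppieri} give
\begin{align*}
B_r^{(k)}s_{\hat\lambda}^{(k)}
&=\sum_{\ell=0}^{N-1}(-1)^\ell\,h_{r+\ell}\,S(E_\ell\,w)
=\sum_{i=1}^N P_i\Bigl([y^{\,i-1}]\,H_i(y)E(y)\,w\Bigr)\\
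&=\sum_{i=1}^N P_i\Bigl([y^{\,i-1}]\,(1-yL_{i-1})\cdots(1-yL_1)\,w\Bigr)\,.
\end{align*}
For $i\ge2$, the coefficient is $\pm L_{i-1}\cdots L_1w=0$. For $i=1$ the product
is empty, and the term is $s_\lambda^{(k)}$ by \eqref{eqP1}. The second assertion
follows by iteration.
\end{proof}

\begin{example}\label{exmain}
We revisit the example $k=6$, $\lambda=(4,4,3,2,2,1)$ of \cite{BL}. Here $N=3$,
and $w=0102120$ is the word of Example~\ref{exword}. We find
\begin{align*}
E_1w&=(L_2+L_3)w=0012120+0102102+0102021\,,\\
E_2w&=L_3L_2w=0012102+0012021\,,
\end{align*}
so that
\begin{align*}
e_{1,4}^\perp\,s^{(6)}_{43221}&=s^{(6)}_{42221}+s^{(6)}_{43211}+s^{(6)}_{33221}\,,&
e_{2,4}^\perp\,s^{(6)}_{43221}&=s^{(6)}_{42211}+s^{(6)}_{32221}\,.
\end{align*}
By Proposition~\ref{proppieri},
\begin{alignat*}{3}
h_4\,S(w)&=P_1w&&+P_2(L_2+L_3)w&&+P_3L_3^2w\,,\\
-h_5\,S(E_1w)&=&&-P_2(L_2+L_3)w&&-P_3L_3(L_2+L_3)w\,,\\
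h_6\,S(E_2w)&=&&&&+P_3L_3L_2w\,.
\end{alignat*}
The last two columns sum to zero, which leaves $P_1w=s^{(6)}_{443221}$.
\end{example}

\section{The factorization}

It remains to prove Proposition~\ref{proppieri}. Let $v$ be a word, and let
$J\subseteq\Z$ be a nonempty union of classes modulo $n$. Define the word $v^J$ by
letting the letter at each position of $J$ jump to the next position of $J$, while
the other letters stay where they are. Call $J$ \emph{admissible} if letters only
jump over strictly larger letters, that is, if $v_j<v_c$ whenever $j<c<j'$ and
$j,j'$ are consecutive elements of $J$.

\begin{lemma}\label{lemjump}
For $1\le d\le k$, we have $h_d\,S(v)=\sum_J S(v^J)$, summed over the admissible
$J$ that consist of $n-d$ classes.
\end{lemma}

\begin{proof}
Given $A\subset\Z/n\Z$ of size $d$, let $J$ be the set of $p$ such that
$\tau_{p-1,p}$ is not one of the $d$ factors of $\sigma_A$. Every union of $n-d$
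classes comes from exactly one $A$. If $j<j'$ are consecutive in $J$, then
$\sigma_A$ carries the letter $v_j$ to position $j'-1$, by exchanging it in turn
with $v_{j+1},\dots,v_{j'-1}$. Translating the result one step to the right gives
$v^J$, so $\sigma_A\cor v=\cor{v^J}$.

By Lemma~\ref{lemswap}, an exchange of adjacent letters raises the degree by one
if the left letter is the smaller, and does not raise it otherwise. Hence
$\sigma_A$ raises the degree by $d$ if and only if $J$ is admissible. Now apply
Proposition~\ref{propkpieri}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proppieri}]
We use Lemma~\ref{lemjump} with $d=r+\ell$. A set $J$ is determined by
$K=J\cap[1,n]$, which has $N-\ell$ elements.

Suppose that $J$ is admissible, and let $j=\max K$. The positions of $[1,n]$ before
$\min K$ are jumped over by the letter $v_{j-n}=v_j-1$. All other positions of
$[1,n]\setminus K$ are jumped over by nonnegative letters, and so do not hold a
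zero. If $v_j$ were positive, no zero in $[1,n]$ could be jumped over, and $K$
would contain $z_1,\dots,z_N$ as well as $j$. This is impossible since $|K|\le N$.
Hence $v_j=0$, and $K$ contains every $z_p\ge\min K$. In other words, for a unique
$i\in\{1,\dots,N\}$,
\begin{equation}\label{eqK}
K=K_i\cup K_{i+1}\cup\dots\cup K_N\,,\qquad z_p\in K_p\subseteq(z_{p-1},z_p]\,.
\end{equation}

Now let $K$ be any set of the form \eqref{eqK}. The zeros at $z_i,\dots,z_N$ jump
over positive letters only. So $J$ is admissible if and only if each
$K_p=\{a_0<a_1<\dots<a_s=z_p\}$ satisfies
\[
v_{a_{t-1}}<v_c\qquad\text{for }1\le t\le s\text{ and }a_{t-1}<c<a_t\,.
\]
By Definition~\ref{defmove}, this says precisely that the $p$th zero can travel
from $a_s$ to $a_{s-1}$, then to $a_{s-2}$, and so on to $a_0$, by
$s=|K_p|-1$ successive $p$-moves. These moves put $v_{a_{t-1}}$ in position $a_t$
and a zero in position $a_0$, and they change nothing outside $(z_{p-1},z_p]$.

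Make them for $p=N,N-1,\dots,i$, in this order, so that zero number $p-1$ is still
at $z_{p-1}$ while zero number $p$ travels. We obtain a bijection between the
admissible $J$ with a given $i$ and the sequences of moves that contribute to the
products $L_i^{s_i}\cdots L_N^{s_N}v$ with
\[
s_i+\dots+s_N=|K|-(N-i+1)=i-1-\ell\,.
\]
These products add up to $[y^{\,i-1-\ell}]H_i(y)\,v$. Finally, the word $u$ reached
by the moves agrees with $v^J$ on $[1,n]$ except in position $\min K$. There $u$
has its $i$th zero, whereas $v^J$ has the letter $v_{z_N-n}=-1$. Therefore
$S(v^J)=P_i(u)$, and summing over $i$ completes the proof.
\end{proof}

\begin{example}
In Example~\ref{exmain}, take $v=w=0102120$, $\ell=0$ and $K=\{3,5,7\}$. Then
$i=2$, $K_2=\{3\}$ and $K_3=\{5,7\}$. A single $3$-move gives $u=0102021$, while
$v^J=0\,1\,(-1)\,2\,0\,2\,1$. This accounts for the term
$P_2(u)=s^{(6)}_{533221}$ of $h_4\,s^{(6)}_{43221}$.
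\end{example}

\end{document}
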